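\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\de}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\G}{\Gamma}
\renewcommand{\O}{\Omega}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\dv}{div}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{Neumann problems with potentials:\\ concentration on open sets and equidistribution}}
\author{Claude}
\date{Autonomous unpublished manuscript}
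\maketitle

\section{Introduction}

This paper is concerned with the location of solutions of large energy of
\begin{equation}\label{EQ}
\left\{
\begin{array}{ll}
-\eps^2 \dv \left(J(x)\n u\right)+V(x)u=|u|^{p-1}u & \text{in }\O,
\\[1mm]
\dfrac{\de u}{\de \nu}=0 & \text{on }\de\O.
\end{array}
\right.
\end{equation}
Here $N\ge 3$, $\O\subset\R^N$ is a bounded smooth domain and $1<p<\frac{N+2}{N-2}$.

For $J\equiv V\equiv1$, Ni and Takagi \cite{NT,NT2} proved that the least energy solution is a spike
near a maximum point of the mean curvature of $\de\O$. Pomponio \cite{P} found that, for variable
potentials, boundary spikes are located by a single function $\G$ of $J$ and $V$; see \cite{PS} for
interior spikes. Much of the later work has been driven by the conjectures of Ni \cite{Ni} and of
Ambrosetti, Malchiodi and Ni \cite{AMN} on concentration sets larger than a point. Solutions
concentrating on nondegenerate stationary submanifolds of dimension less than $N$ were obtained,
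along sequences $\eps_n\to0$, in \cite{MM,dPKW,MaM,MSY}. For constant potentials there are solutions
with up to $\delta\eps^{-N}$ well separated spikes, $\delta$ small \cite{LNW,AWZ}. For variable
potentials, each fixed symmetric min-max level gives solutions concentrating at the bottom of a well
\cite{CW}. In one dimension and in the radial case, ODE methods describe rapidly oscillating
solutions which fill whole intervals \cite{FT,FM}.

On the other hand, \eqref{EQ} has solutions of arbitrarily large energy \cite{AR}, and the order of
growth of the min-max levels is known \cite{BL,T}. Without symmetry, no approximate solution
is available at such levels, and we know of no result on their spatial distribution.

Where do the potentials place a solution that is not a sum of separate spikes or layers?

We give an answer for generic potentials, both as $\eps\to0$ and for fixed $\eps$. We assume:
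\begin{description}
\item[(J)] $J\in C^\infty(\bar\O)$ and $J>0$ on $\bar\O$;
\item[(V)] $V\in C^\infty(\bar\O)$ and $V>0$ on $\bar\O$.
\end{description}
Such pairs $(J,V)$ form a Baire space $\X$ with the $C^\infty$ topology. A property holds for
\emph{generic} $(J,V)$ if it holds on a countable intersection of open dense subsets of $\X$.
We consider the auxiliary function of \cite{P} on the whole of $\bar\O$:
\begin{equation}\label{eq:Gamma}
\G=V^{\sigma-\frac N2}J^{\frac N2},\qquad \sigma=\frac{p+1}{p-1}.
\end{equation}

The first theorem says that every sublevel set of $\G$ is a concentration set.

\begin{theorem}\label{th1}
There is a continuous function $R$ on $(0,\infty)$, depending only on $N$ and $p$, which vanishes on
$(0,1]$, is positive on $(1,\infty)$ and tends to $+\infty$ at infinity, such that the following holds
for generic $(J,V)\in\X$. For every $t>\min_{\bar\O}\G$ there are $\eps_n\to0$ and solutions $u_n$ of
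\eqref{EQ} with $\eps=\eps_n$ such that $|u_n|^{p+1}dx$ converges weakly to a finite measure $\mm$ on
$\bar\O$ satisfying
\[
\mm\ge V^{\sigma}R(t/\G)\,dx,\qquad \mm(\{\G>t\})=0 .
\]
In particular $\overline{\{\G<t\}}\subset\operatorname{supp}\mm\subset\{\G\le t\}$.
\end{theorem}

Thus the function whose critical points locate one spike also determines a one-parameter family
of $N$-dimensional concentration sets. These grow from the minimum points of $\G$ until they fill
$\O$. No smallness is required of $t-\min\G$ or of the oscillation of the potentials.

The second theorem has no small parameter. At high energy $V$ plays no role and the limit is
explicit. Set
\begin{equation}\label{eq:rhoinf}
\alpha=\frac{N(p+1)}{N+2-(N-2)p},\qquad Z=\int_\O J^{-\alpha},\qquad
\rho_\infty=\frac{J^{-\alpha}}{Z}.
\end{equation}

\begin{theorem}\label{th2}
Fix $\eps>0$. For generic $(J,V)\in\X$, problem \eqref{EQ} has a sequence of solutions $u_n$ such that
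$\int_\O|u_n|^{p+1}\to\infty$ and
\[
\lim_{n\to\infty}\frac{\int_\O\vf\,|u_n|^{p+1}}{\int_\O|u_n|^{p+1}}=\int_\O\vf\,\rho_\infty
\qquad\text{for every }\vf\in C(\bar\O).
\]
\end{theorem}

This is a nonlinear counterpart of the equidistribution of eigenfunctions, but it needs no
ergodicity assumption. The limit is taken along individual solutions, not along averages.

\begin{example}
Let $\O$ be the unit ball of $\R^3$ and $p=3$. Then $\G=\sqrt{VJ^3}$ and $\rho_\infty$ is a multiple of
$J^{-6}$. For generic $(J,V)$ near $(1,1+|x|^2)$ and $t$ in a given compact subinterval of
$(1,\sqrt2)$, the solutions of Theorem \ref{th1} fill a slightly deformed solid ball of radius
$\sqrt{t^2-1}$. In the limit they carry no energy outside it.
\end{example}

The reason why $\G$ appears in Theorem \ref{th1} is the following Weyl formula, which holds for all
potentials. We write $m(u)$ for the Morse index of a solution and $m^*(u)$ for the sum of its index
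and its nullity.

\begin{theorem}\label{th3}
There are $\mu_*>0$ and a nondecreasing locally Lipschitz function $\Pi\ge0$ on $(0,\infty)$, depending
only on $N$ and $p$, with $\{\Pi=0\}=(0,\mu_*]$ and with the following property. For every
$(J,V)\in\X$, every $\mu>0$ and every small $\eps$, there are a solution $u_\eps$ of \eqref{EQ} and an
integer $j_\eps\in[m(u_\eps),m^*(u_\eps)]$ such that
\[
\lim_{\eps\to0}\Big(\mu\,\eps^Nj_\eps-\frac1{2\sigma}\int_\O|u_\eps|^{p+1}\Big)
=\int_\O V^\sigma\,\Pi(\mu/\G).
\]
\end{theorem}

Let us say what is not proved. No sign is imposed on the solutions, so the theorems do not settle the
conjectures of \cite{Ni,AMN}, which concern positive solutions. We do not identify $\mm$ exactly, and
we do not know whether Theorems \ref{th1} and \ref{th2} hold for all potentials. They do follow from
two results, Theorems \ref{th:A} and \ref{th:B}, which apply to \emph{every} $(J,V)$ and to every small
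$\eps$ (resp.\ every high level), after both potentials are multiplied by a factor that tends to $1$
in $C^\infty$.

The proofs use no approximate solution. In Section 2 we attach to an even functional a min-max number
which weighs dimension against energy and is exactly additive under direct sums. Section 3 contains
the estimates on cubes and Section 4 the asymptotics of the min-max numbers. In Section 5 we penalize
the functions whose energy is distributed in the wrong way and show that this does not change the
asymptotics. The critical points of the penalized functional solve \eqref{EQ} with slightly different
potentials. Section 6 concludes.

Several ideas come from other settings. Weyl laws for min-max values go back to Gromov and to
\cite{LMN}; for the $p$-Laplacian they are proved in \cite{Ma,Bo}, and Lemma \ref{lem:beta} follows the
packing argument of these papers. The route from a Weyl law to a generic statement is that of Irie,
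Marques and Neves \cite{IMN} and of Marques, Neves and Song \cite{MNS}, who obtain equidistribution of
minimal hypersurfaces on average. Our chains are those of the homological index of Yang \cite{Y}. The
way we combine degree and energy is modelled on the Upsilon invariant of knots \cite{OSS}, and its
additivity is analogous to the product formula for spectral invariants \cite{EP}. Lemma
\ref{lem:closing} is a form of Struwe's monotonicity trick \cite{S}.

\begin{center}{\bf Notation}\end{center}
\begin{itemize}
\item $q=p+1$ and $\gamma=2\sigma/N$. Then $\gamma>1$, $\frac12-\frac1q=\frac1{2\sigma}$ and
$\alpha=\sigma/(\gamma-1)$.

\item $e_\eps(u)=\eps^2J|\n u|^2+Vu^2$. Solutions of \eqref{EQ} are the critical points in $H^1(\O)$ of
\[
f_\eps(u)=\eps^{-N}\int_\O\Big(\frac12e_\eps(u)-\frac1q|u|^q\Big).
\]
They satisfy $\int e_\eps(u)=\int|u|^q=2\sigma\eps^Nf_\eps(u)$.

\item Cubes are open and $I=(0,1)^N$. For a cube $D\subset\O$, $f_{\eps,D}$ is the restriction of
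$f_\eps$ to $H^1_0(D)$.

\item $(g\oplus g')(u,v)=g(u)+g'(v)$, $r_\pm=\max\{\pm r,0\}$ and $\ell(r)=\sqrt{1+r^2}-1$.
The function $\ell$ is even, convex and $1$-Lipschitz, and $\ell(2r)\le4\ell(r)$.

\item $(\vf_l)_{l\ge1}$ is a fixed sequence of smooth functions $\bar\O\to[0,1]$ which is dense in
$C(\bar\O,[0,1])$, and $\vf_0\equiv1$.
\end{itemize}

\section{Preliminary lemmas: an additive min-max number}

Let $X$ be a real Hilbert space and let $\C=\bigoplus_{j\ge0}\C_j$ be the space of finite singular chains
of $X$ with coefficients in $\mathbb Z_2$. Let $T$ be the map induced by $u\mapsto-u$, and put
\[
\dd=\de+1+T .
\]
Then $\dd^2=0$ and $\dd[0]=0$, where $[0]$ is the $0$-simplex at the origin. For $z\in\C$, $z_j$ denotes
its component of degree $j$, and $|z_j|$ the compact union of the images of the simplices of $z_j$.

\begin{definition}
A {\sl tower} is an element of $[0]+\dd\C$. For a continuous even $g\colon X\to\R$ and a real sequence
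$\omega=(\omega_j)_{j\ge0}$ we set
\[
\kappa_\omega(g)=\inf_{z\ {\rm tower}}\ \max_{j:\,z_j\ne0}\Big(\max_{|z_j|}g-\omega_j\Big).
\]
Let $\omega(k,\Lambda)$ be the sequence equal to $-\Lambda$ for $j<k$ and to $0$ for $j\ge k$. For $\mu>0$
and $k\ge1$ we define
\[
P(g;\mu)=-\kappa_{(\mu j)_j}(g),\qquad c_k(g)=\sup_{\Lambda>0}\kappa_{\omega(k,\Lambda)}(g).
\]
\end{definition}

A tower satisfies $\de z_j=(1+T)z_{j-1}$. The $c_k$ are homological symmetric mountain pass levels.
For instance, if $y$ is the segment from $0$ to $v$, the tower $[0]+\dd y$ consists of the point $v$ and
of the segment from $-v$ to $v$. Hence
\begin{equation}\label{eq:c1}
c_1(g)\le\sup_{s\in\R}g(sv)\qquad\text{if }g(sv)\to-\infty\text{ as }s\to\infty .
\end{equation}
From the definition, $P$ is nondecreasing in $\mu$, $c_k$ is nondecreasing in $k$, $P(g;\mu)\ge-g(0)$, and
for $\lambda>0$
\begin{equation}\label{eq:basic}
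P(\lambda g;\lambda\mu)=\lambda P(g;\mu),\quad c_k(\lambda g)=\lambda c_k(g),\quad
P(g;\mu)\ge\mu k-c_k(g).
\end{equation}
An odd continuous map $\Psi\colon X\to X'$ sends towers to towers. Therefore
\begin{equation}\label{eq:comp}
g'\circ\Psi\le g+c\quad\Longrightarrow\quad\kappa_\omega(g')\le\kappa_\omega(g)+c .
\end{equation}
The same implication holds for $-P(\,\cdot\,;\mu)$ and for $c_k$.

\begin{lemma}\label{lem:prod}
Let $g,g'$ be continuous even functions on $X,X'$.
\begin{description}
\item[$(a)$] If $\omega''_{i+j}\ge\omega_i+\omega'_j$ for all $i,j$, then
$\kappa_{\omega''}(g\oplus g')\le\kappa_\omega(g)+\kappa_{\omega'}(g')$.
\item[$(b)$] If $\omega''_{i+j}\le\omega_i+\omega'_j$ for all $i,j$, then
$\kappa_{\omega''}(g\oplus g')\ge\kappa_\omega(g)+\kappa_{\omega'}(g')$.
\end{description}
In particular
\begin{equation}\label{eq:add}
P(g\oplus g';\mu)=P(g;\mu)+P(g';\mu),\qquad c_{k+l}(g\oplus g')\le c_k(g)+c_l(g').
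\end{equation}
\end{lemma}

\begin{proof}
On $\C(X)\otimes\C(X')$ let $\dd=\de+1+T\otimes T$. Define a bilinear product by
$x\boxtimes y=x\otimes T^iy$ for $x\in\C_i(X)$. Then
\begin{equation}\label{eq:leib}
\dd(x\boxtimes y)=\dd x\boxtimes Ty+x\boxtimes\dd y,
\end{equation}
because both sides equal
$\de x\otimes T^iy+x\otimes T^i\de y+x\otimes T^iy+Tx\otimes T^{i+1}y$.
The cross product $\C(X)\otimes\C(X')\to\C(X\times X')$ and the Alexander--Whitney map in the opposite
direction are natural chain maps, so they commute with $\dd$.

$(a)$ Let $z=[0]+\dd y$ and $z'=[0]+\dd y'$. By \eqref{eq:leib},
\[
z\boxtimes z'=[0]\otimes[0]+\dd\big([0]\boxtimes y'+y\boxtimes Tz'\big).
\]
So the cross product turns $z\boxtimes z'$ into a tower of $X\times X'$. Its component of degree $n$ is
supported in the union of the sets $|z_i|\times(\pm|z'_j|)$ with $i+j=n$. This gives $(a)$.

$(b)$ Take real numbers $c<\kappa_\omega(g)$ and $c'<\kappa_{\omega'}(g')$; if there are none, there is
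nothing to prove. Let $\mathcal F$ be spanned by the $j$-simplices contained in $\{g<\omega_j+c\}$,
$j\ge0$. No tower lies in $\mathcal F$, that is, $[0]\notin\dd\C+\mathcal F$. Hence there is a linear map
$\phi\colon\C(X)\to\mathbb Z_2$ which vanishes on $\dd\C+\mathcal F$ and has $\phi([0])=1$. Define $\phi'$
on $\C(X')$ in the same way. The formula $x\boxtimes y\mapsto\phi(x)\phi'(y)$ defines a linear form on
the tensor product, which vanishes on the image of $\dd$ by \eqref{eq:leib}. Its composition $\phi''$
with the Alexander--Whitney map therefore equals $1$ on every tower $z$ of $X\times X'$.

Barycentric subdivision commutes with $\dd$, fixes $[0]$ and does not enlarge supports. So, given
$\delta>0$, we may suppose that $g$ and $g'$ oscillate by less than $\delta$ on each simplex of $z$.
Some $n$-simplex $(s,s')$ of $z$ has $\phi''(s,s')\ne0$. Then, for some $i+j=n$, $\phi$ is nonzero on the
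front $i$-face of $s$ and $\phi'T^i$ is nonzero on the back $j$-face of $s'$. Thus $g\ge\omega_i+c$
somewhere on $s$, and $g'\ge\omega'_j+c'$ somewhere on $s'$. It follows that
$\max_{|z_n|}g\oplus g'\ge\omega''_n+c+c'-\delta$, which proves $(b)$.
\end{proof}

\begin{lemma}\label{lem:1d}
If $g\colon\R\to\R$ is even and continuous and $r>0$, then
$P(g;\mu)\le\max\{-\min_{[0,r]}g,\ \mu-g(r)\}$. In particular, for $A\ge0$ and $B>0$, the function
$g(x)=Ax^2-B|x|^q$ has $P(g;\mu)\le(\mu-\max g)_+$.
\end{lemma}

\begin{proof}
Let $\phi$ be the linear form equal to $1$ on the points of $(-r,r)$ and on the $1$-simplices with
exactly one endpoint in $[r,\infty)$, and to $0$ on all other simplices. Checking on simplices of degree
$0$, $1$ and $2$, one finds $\phi\circ\dd=0$. Hence $\phi(z)=1$ for every tower, so either $|z_0|$ meets
$(-r,r)$ or $r\in|z_1|$. For the last statement take for $r$ the positive maximum point of $g$, or let
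$r\to0$ if $A=0$.
\end{proof}

The next lemma connects towers with critical points.

\begin{lemma}\label{lem:lower}
Let $g$ be $f_\eps$ or $f_{\eps,D}$. Let $a'_j\le a_j$ be two nondecreasing sequences with
$a'_j\to+\infty$. Assume that, whenever $a'_j<a_j$, no critical point $u$ of $g$ satisfies both
\[
a'_j\le g(u)\le a_j\quad\text{and}\quad m(u)\le j\le m^*(u).
\]
If some tower has $g<a_j$ on $|z_j|$ for all $j$, then some tower has $g<a'_j$ on $|z_j|$ for all $j$.
\end{lemma}

\begin{proof}
Truncate both sequences at a number larger than the maximum of $g$ on the given tower. This preserves
the assumption on critical points, and now $a'_j=a_j$ for large $j$. We have
\begin{equation}\label{eq:H}
H_j\big(\{g<a_j\},\{g<a'_j\};\mathbb Z_2\big)=0\qquad\text{for all }j .
\end{equation}
This is a standard consequence of the Marino--Prodi perturbation theorem \cite{MP,LS}. Indeed $g$ is
$C^2$, satisfies the Palais--Smale condition and has Fredholm Hessians. So, if $a_j'<a_j$, there are
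Palais--Smale functionals $\tilde g$, arbitrarily $C^2$-close to $g$, whose critical points with value
near $[a'_j,a_j]$ are nondegenerate. By compactness and semicontinuity of $m$ and $m^*$, none of them
has index $j$. A relative cycle of the pair in \eqref{eq:H} has compact support, so it is a relative
cycle of a pair of regular sublevel sets of such a $\tilde g$ contained in the original pair. There it
bounds, by Morse theory.

Suppose now that $g<a'_i$ on $|z_i|$ for $i<j$, and $g<a_i$ on $|z_i|$ for all $i$. Since
$\de z_j=(1+T)z_{j-1}$, the chain $z_j$ is a relative cycle of the pair in \eqref{eq:H}. So there is a
$(j+1)$-chain $y$ in $\{g<a_j\}$ such that $z_j+\de y$ lies in $\{g<a'_j\}$. The tower $z+\dd y$ satisfies
the same conditions as $z$, with $j+1$ in place of $j$. Finitely many steps give the result.
\end{proof}

\section{Some estimates on cubes}

We first check that $P$ is finite. This is where it matters that $p$ is subcritical.

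\begin{lemma}\label{lem:haar}
For $A,B>0$ consider on $H^1(I)$ the functionals
\[
G(u)=\int_I\big(A|\n u|^2-B|u|^q\big),\qquad
G_1(u)=\int_I\Big(\frac12|\n u|^2+\frac12u^2-\frac1q|u|^q\Big).
\]
Then $P(G;\mu)$ and $P(G_1;\mu)$ are finite for all $\mu$, and $P(G_1;\mu)=0$ for small $\mu$.
\end{lemma}

\begin{proof}
Let $\mathsf E_l$ be the operator of averaging over the dyadic cubes of side $2^{-l}$, and let
$\bar u=\mathsf E_0u$. Expand $u_l=\mathsf E_{l+1}u-\mathsf E_lu$ in the Haar functions of level $l$,
normalized to have modulus $1$ on their supports, and call $x_{l,i}(u)$ the finitely many
coefficients. By orthogonality and Poincar\'e's inequality,
\[
2^{-lN}\sum_ix_{l,i}^2=\|u_l\|_2^2\le C4^{-l}\|\n u\|_2^2 .
\]
Since each point lies in the support of $2^N-1$ Haar functions of level $l$, we also have
$\|u_l\|_q^q\le C2^{-lN}\sum_i|x_{l,i}|^q$. Fix $\theta>0$. Summing the first inequality with weights
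$2^{(2-\theta)l}$, and using H\"older's inequality for the second, we get for every $n$
\begin{gather*}
\|\n u\|_2^2\ge c\sum_{l<n}\sum_i2^{(2-N-\theta)l}x_{l,i}^2,
\\
\|\mathsf E_nu\|_q^q\le C|\bar u|^q+C\sum_{l<n}\sum_i2^{(\theta-N)l}|x_{l,i}|^q .
\end{gather*}
The support of a tower is compact, so $\mathsf E_nu\to u$ in $L^q$ uniformly on it. Hence, given a tower
and $\delta>0$, for large $n$ we have on its support
\begin{gather*}
G(u)\ge-\delta+g_*(\bar u)+\sum_{l<n}\sum_ig_l(x_{l,i}(u)),
\\
g_*(x)=-C|x|^q,\qquad g_l(x)=c\,2^{(2-N-\theta)l}x^2-C2^{(\theta-N)l}|x|^q .
\end{gather*}
Here $\max g_l=c'\,2^{(2\sigma-N-(2\sigma-1)\theta)l}$, which increases to infinity if $\theta$ is small.
Map the tower to the space of coefficients and apply \eqref{eq:add} and Lemma \ref{lem:1d}. We find
\[
P(G;\mu)\le(\mu-\max g_*)_++\sum_{l\ge0}\sum_i(\mu-\max g_l)_+<\infty .
\]
For $G_1$ the same holds with $g_*(x)=\frac12x^2-C|x|^q$, and then all terms vanish for small $\mu$.
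\end{proof}

We shall use the Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{RS}: for $N\ge3$, the operator
$-\Delta-W$ on $\R^N$ has at most $C_N\int W_+^{N/2}$ negative eigenvalues. Let $J_D$, $V_D$ be the infima
of $J$, $V$ on a cube $D$, and let $\G_D=V_D^{\sigma-N/2}J_D^{N/2}$. Since $\sigma>N/2$ and
$(p-1)\sigma=q$, every critical point of $f_{\eps,D}$ satisfies
\begin{equation}\label{eq:CLR}
m^*(u)\le\frac{C_N}{\eps^NJ_D^{N/2}}\int_D\Big(p|u|^{p-1}-\frac{V_D}2\Big)_+^{N/2}
\le\frac{C_0}{\G_D}\,f_{\eps,D}(u),
\end{equation}
where $C_0$ depends only on $N$ and $p$.

Let $F_L$ be the functional $f_{\eps,D}$ for $\eps=1$, $J\equiv V\equiv1$ and $D=(0,L)^N$.

\begin{lemma}\label{lem:Pi}
The limit $\Pi(\mu)=\lim_{L\to\infty}L^{-N}P(F_L;\mu)$ exists and is finite. The function $\Pi$ is
nonnegative, nondecreasing and locally Lipschitz, its zero set is an interval $(0,\mu_*]$ with
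$0<\mu_*<\infty$, and $\Pi(\mu)/\mu\to\infty$ as $\mu\to\infty$. If $J$ and $V$ are constant on a cube
$D$, then
\begin{equation}\label{eq:const}
\lim_{\eps\to0}\eps^NP(f_{\eps,D};\mu)=|D|\,V^\sigma\,\Pi(\mu/\G).
\end{equation}
\end{lemma}

\begin{proof}
Adding functions supported in disjoint cubes, \eqref{eq:comp} and \eqref{eq:add} give
$P(F_{L'};\mu)\ge\lfloor L'/L\rfloor^NP(F_L;\mu)\ge0$. So the limit exists and equals the supremum over
$L$. Restricting functions to unit cubes gives $P(F_L;\mu)\le L^NP(G_1;\mu)$ for $L\in\N$. Hence $\Pi$ is
finite, and vanishes for small $\mu$. By \eqref{eq:c1} and \eqref{eq:add}, $c_k(F_1)<\infty$ for each
$k$. Since $\Pi(\mu)\ge\mu k-c_k(F_1)$, we get $\Pi(\mu)/\mu\to\infty$.

Let $0<\mu<\mu'$. By the first inequality in \eqref{eq:CLR} and H\"older's inequality, the critical points
of $F_L$ satisfy $m^*(u)\le CL^{N(1-1/\gamma)}F_L(u)^{1/\gamma}$. So the conditions $m^*(u)\ge j$ and
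$F_L(u)\le\mu'j$ force $j\le K:=C(\mu')^{1/(\gamma-1)}L^N$. If $0<P<P(F_L;\mu')$, Lemma \ref{lem:lower}
therefore applies with
\[
a_j=\mu'j-P,\qquad a'_j=\mu j+(\mu'-\mu)\min\{j,K\}-P .
\]
It gives $P(F_L;\mu)\ge P-(\mu'-\mu)K$. Thus $\Pi$ is locally Lipschitz, and the statement on its zero
set follows.

Finally, if $D$ has side $r$, the substitution $u(x)=V^{1/(p-1)}v(x\sqrt{V/J}/\eps)$ and a translation
turn $f_{\eps,D}$ into $\G F_L$ with $L=r\sqrt{V/J}/\eps$. As $\G(V/J)^{N/2}=V^\sigma$, formula
\eqref{eq:const} follows from \eqref{eq:basic}.
\end{proof}

For a constant $J>0$ let $E_{J,D}(u)=\int_D(\frac J2|\n u|^2-\frac1q|u|^q)$ on $H^1_0(D)$.

\begin{lemma}\label{lem:beta}
There is $\beta=\beta(N,p)>0$ such that
$k^{-\gamma}c_k(E_{J,D})\to\beta\,(J^{-\alpha}|D|)^{1-\gamma}$ as $k\to\infty$. Moreover, for finitely many
cubes $D_i$ and constants $J_i>0$,
\[
\liminf_{k\to\infty}k^{-\gamma}c_k\Big(\bigoplus_iE_{J_i,D_i}\Big)
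\ge\beta\Big(\sum_iJ_i^{-\alpha}|D_i|\Big)^{1-\gamma}.
\]
\end{lemma}

\begin{proof}
Let $E=E_{1,I}$. Rescaling $x$ and $u$ turns $E_{J,D}$ into
$J^\sigma|D|^{1-\gamma}E=(J^{-\alpha}|D|)^{1-\gamma}E$. Dividing $I$ into $n^N$ cubes, \eqref{eq:add} gives
$c_{n^Nk}(E)\le n^{N\gamma}c_k(E)$. Since $c_k(E)$ is nondecreasing, $k^{-\gamma}c_k(E)$ converges to its
infimum $\beta$, and $\beta<\infty$ by \eqref{eq:c1}. Restricting functions to the same $n^N$ cubes gives
$P(E;n^{2\sigma-N})\le n^{2\sigma}P(G;1)$, with $A=\frac12$ and $B=\frac1q$ in $G$. Fix an integer
$M>P(G;1)$. By \eqref{eq:basic}, $c_{Mn^N}(E)\ge n^{2\sigma}(M-P(G;1))$, so $\beta>0$.

For the last statement we may assume, by scaling, that $J_i=1$ and that the $D_i$ are disjoint and lie
in a cube of volume $w$. Let $v=\sum|D_i|$. Add finitely many disjoint cubes, of total volume $v'$, in
the rest of the big cube. To an added cube of volume $x$ assign the integer $\lceil kx/v\rceil$. Then
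\eqref{eq:comp} and \eqref{eq:add} give
\[
\beta w^{1-\gamma}\Big(\frac{v+v'}v\Big)^\gamma
\le\liminf_{k\to\infty}k^{-\gamma}c_k\Big(\bigoplus_iE_{1,D_i}\Big)+\beta v'v^{-\gamma}.
\]
Now let $v'\to w-v$.
\end{proof}

The last two lemmas of this section contain the information on the position of the solutions. They
show that one may penalize a wrong amount of energy in a cube at no cost.

\begin{lemma}\label{lem:m1}
Let $Q(u)=\eps^{-N}\int_De_\eps(u)$ and $0\le c\le\G_DP(f_{\eps,D};\mu)/(2C_0\mu)$. Then
\[
P\Big(f_{\eps,D}+\frac12(c-Q)_+\,;\mu\Big)=P(f_{\eps,D};\mu).
\]
\end{lemma}

\begin{proof}
Write $f=f_{\eps,D}$; by Lemma \ref{lem:haar} and scaling, $P(f;\mu)$ is finite. The inequality $\le$ is
clear. By continuity in $c$, it suffices to show that the left-hand side is at least $P$ when
$0<P<P(f;\mu)$ and $0<c\le\G_DP/(2C_0\mu)$.

Put $a_j=\mu j-P$. Let $a'_j=\min\{a_j,0\}$ if $a_j\le c$, and $a'_j=a_j$ otherwise. If $a'_j<a_j$, then
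$a_j\le c$ and $j>P/\mu$. By \eqref{eq:CLR}, the critical points with $f\le c$ have $m^*\le P/(2\mu)<j$. So
Lemma \ref{lem:lower} gives a tower with $f<a'_j$ on $|z_j|$ for all $j$.

Apply to it the odd map $u\mapsto(1+Af(u)_-)u$. Since $f(\lambda u)\le\lambda^2f(u)$ for $\lambda\ge1$,
this map does not increase $f$. For $A$ large, the new tower has $f+c/2<a_j$ on $|z_j|$ whenever
$a_j\le c$. If instead $a_j>c$, we use that $f+\frac12(c-Q)_+$ equals $f$ where $Q\ge c$, and is at most
$c/2$ where $Q<c$. In both cases $f+\frac12(c-Q)_+<a_j$ on $|z_j|$.
\end{proof}

\begin{lemma}\label{lem:m2}
There is $s_*=s_*(p)\in(0,1]$ with the following property. Let $U\subset\R^N$ be open and bounded, let $Q$
be the square of an equivalent Hilbert norm on $H^1_0(U)$, and let
$g(u)=\frac12Q(u)-\frac1q\int_U|u|^q$. If $c>0$ and $\kappa_{\omega(k,c)}(g)<c$, in particular if
$c_k(g)<c$, then
\[
c_k(g)\le c_k(\hat g)\le c,\qquad\text{where}\quad
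\hat g=g+s_*c\,\ell\Big(\frac{Q}{2\sigma c}-1\Big).
\]
\end{lemma}

\begin{proof}
The function $\Theta(r)=1-\sigma r+(\sigma-1)r^{q/2}$ is strictly convex and superlinear on $[0,\infty)$,
with $\Theta(1)=\Theta'(1)=0<\Theta''(1)$. Choose $s_*$ such that $\Theta(r)\ge s_*\ell(r-1)$. On the cone
\[
S=\Big\{u:\ \int|u|^q\ge(2\sigma c)^{1-q/2}Q(u)^{q/2}\Big\}
\]
we have $g\le c-c\,\Theta(Q/2\sigma c)$, and hence $\hat g\le c$.

Let $\tau(u)=\int|u|^q/Q(u)$ and $\tau(0)=0$; this function is continuous. By assumption there is a tower
$z$, with compact support $K$, such that $g<c$ on $K$ and $g<0$ on $|z_j|$ for $j<k$. If $u\in K$ and
$\tau(u)=1$, then $Q(u)=2\sigma g(u)<2\sigma c$, so $u$ is interior to $S$. Thus $\tau$ is bounded away
from $1$ on $K\setminus S$.

The odd map $\Psi_A(u)=\tau(u)^Au$ preserves $S$. Let $A\to\infty$. On the part of $K\setminus S$ where
$\tau<1$, $\Psi_A\to0$ uniformly, and $\hat g(0)\le c$. On the part where $\tau>1$,
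$\hat g\circ\Psi_A\to-\infty$ uniformly, because $\hat g-g\le C(1+Q)$. The same is true on $|z_j|$ for
$j<k$, where $\tau>q/2$. Hence $\kappa_{\omega(k,\Lambda)}(\hat g)\le c$ for every $\Lambda$.
\end{proof}

\section{Asymptotics of the min-max numbers}

The following lemma cuts $f_\eps$ into Dirichlet problems on cubes and a remainder with small $P$.

\begin{lemma}\label{lem:cut}
Let $0<\theta<1/2$, let $D_i\subset\O$ be finitely many disjoint cubes, and let
$\delta>|\O\setminus\bigcup D_i|$. Let $f^i_\eps$ be the functional $f_{\eps,D_i}$ for the constant
potentials $J_i=(1-2\theta)J_{D_i}$ and $V_i=V_{D_i}$. There are $\chi_i\in C_c^\infty(D_i)$ and continuous
even functionals $r_\eps$ on $H^1(\O)$ such that, for all $\eps>0$,
\begin{equation}\label{eq:cut}
f_\eps(u)\ge\sum_if^i_\eps(\chi_iu)+r_\eps(u),\qquad
r_1\big(\eps^{-\frac2{p-1}}u\big)=\eps^{N-2\sigma}r_\eps(u),
\end{equation}
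and
\begin{equation}\label{eq:rem}
\limsup_{\eps\to0}\eps^NP(r_\eps;\mu)\le C(\theta,\mu)\,\delta .
\end{equation}
The constant $C(\theta,\mu)$ does not depend on the cubes or on $\delta$.
\end{lemma}

\begin{proof}
Take $0\le\chi_i\le1$ such that the closure of $B=\{x\in\O:\sum\chi_i(x)<1\}$ has measure less than
$\delta$. The gradients $\n\chi_i$ vanish outside $B$, and $(1-2\theta)(1+\theta)\le1-\theta$. So
\[
\sum_iJ_i|\n(\chi_iu)|^2\le(1-\theta)J|\n u|^2+C'\mathbf 1_Bu^2 ,
\]
where $C'$ depends on $\theta$ and on the $\chi_i$. Hence \eqref{eq:cut} holds with
\[
r_\eps(u)=\eps^{-N}\Big[\frac{\theta\min J}2\,\eps^2\int_\O|\n u|^2
-\int_B\big(C'\eps^2u^2+|u|^q\big)\Big].
\]
For small $\eps$ the last integrand is at most $1+2|u|^q$.

Cover $\O$ by finitely many bi-Lipschitz images of $I$ contained in $\O$, and subdivide $I$ into cubes of
side comparable with $\eps$. This covers $\O$, up to a null set and with bounded overlap, by sets
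$\psi_l(I)\subset\O$, where the maps $\psi_l/\eps$ are uniformly bi-Lipschitz. For small $\eps$, at most
$C\delta\eps^{-N}$ of these sets meet $B$. Summing over those, we have
$r_\eps(u)\ge\sum_l\big(G(u\circ\psi_l)-C\big)$. Here $G$ is as in Lemma \ref{lem:haar}, and all
constants depend only on $\theta$, $\O$ and $\min J$. Now \eqref{eq:rem} follows from \eqref{eq:comp} and
\eqref{eq:add}.
\end{proof}

\begin{proposition}\label{pr:weyl}
For every $(J,V)\in\X$, every $\mu>0$ and every cube $D\subset\O$,
\begin{gather*}
\lim_{\eps\to0}\eps^NP(f_\eps;\mu)=\int_\O V^\sigma\Pi(\mu/\G),
\\
\liminf_{\eps\to0}\eps^NP(f_{\eps,D};\mu)\ge\int_DV^\sigma\Pi(\mu/\G).
\end{gather*}
\end{proposition}

\begin{proof}
Restrict the functional to sums of functions supported in small disjoint cubes, and replace the
potentials on each cube by their suprema. By \eqref{eq:comp}, \eqref{eq:add} and \eqref{eq:const}, each
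lower limit is at least a Riemann sum of the corresponding integral. Since $\Pi$ is continuous, both
lower bounds follow.

In the other direction, we use the odd map $u\mapsto((\chi_iu)_i,u)$. Lemma \ref{lem:cut},
\eqref{eq:add} and \eqref{eq:const} give
\[
\limsup_{\eps\to0}\eps^NP(f_\eps;\mu)\le
\sum_i|D_i|\,V_i^\sigma\,\Pi\big(\mu V_i^{N/2-\sigma}J_i^{-N/2}\big)+C(\theta,\mu)\delta .
\]
Let first $\delta$ and the size of the cubes tend to $0$, and then $\theta\to0$.
\end{proof}

For the high energy problem we may take $\eps=1$, since replacing $J$ by $\eps^2J$ does not change
$\rho_\infty$. Set
\[
\bar c_k=\beta Z^{1-\gamma}k^\gamma .
\]

\begin{proposition}\label{pr:ck}
For every $(J,V)\in\X$ we have $\liminf_{k\to\infty}c_k(f_1)/\bar c_k\ge1$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$ and put $c=(1-\eta)\bar c_k$. In the notation of Lemma \ref{lem:cut}, let
$g=\bigoplus E_{J_i,D_i}\le\bigoplus f_1^i$ and $k'=\lfloor(1-\theta)k\rfloor$. By Lemma \ref{lem:beta} we
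can fix $\theta$ so that, for every family of sufficiently small cubes, $c_{k'}(g)>c$ for large $k$.
Then $\kappa_{\omega(k',c)}(g)\ge c$ by Lemma \ref{lem:m2}.

Let $\mu=\beta Z^{1-\gamma}/\theta$, so that $\mu k^{\gamma-1}(k-k')\ge c$. The sequences
\[
\omega=\omega(k',c),\qquad\omega'_j=\mu k^{\gamma-1}j,\qquad\omega''=\omega(k,c)
\]
satisfy $\omega''_{i+j}\le\omega_i+\omega'_j$. Indeed this is clear if $i+j<k$ or $i\ge k'$, and in the
remaining case $j>k-k'$. Put $\eps=k^{-1/N}$, so that $\eps^{N-2\sigma}=k^{\gamma-1}$. By Lemma
\ref{lem:prod}$(b)$, \eqref{eq:cut} and \eqref{eq:rem},
\begin{align*}
c_k(f_1)\ge\kappa_{\omega''}(g\oplus r_1)&\ge c-P(r_1;\mu k^{\gamma-1})
=c-k^{\gamma}\eps^NP(r_\eps;\mu)
\\
&\ge(1-\eta)\bar c_k-\big(C(\theta,\mu)\delta+o(1)\big)k^\gamma .
\end{align*}
Let $\delta\to0$ and then $\eta\to0$.
\end{proof}

\section{The penalized functional}

Let $\psi_1,\ldots,\psi_d\in C^\infty(\bar\O)$ and let $\Phi\in C^1(\R^d)$ have bounded gradient. We set
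\begin{equation}\label{eq:gs}
h(u)=\Phi\Big(\int_\O\psi_1e_\eps(u),\ldots,\int_\O\psi_de_\eps(u)\Big),\qquad
g_s=f_\eps+s\,\eps^{-N}h,
\end{equation}
and we assume that $h\ge0$ and that $h(u)\to\infty$ as $\|u\|_{H^1}\to\infty$. By the chain rule, a critical
point $u$ of $g_s$ solves \eqref{EQ} with potentials $(bJ,bV)$, where
\begin{equation}\label{eq:b}
b(x)=1+2s\sum_l(\de_l\Phi)\,\psi_l(x)
\end{equation}
and $\de_l\Phi$ is evaluated at the point appearing in \eqref{eq:gs}. We always take $0\le s\le s_0$, with
$s_0$ so small that $|b-1|\le1/2$ for every $u$. Testing the equation with $\vf u$ gives
\begin{equation}\label{eq:test}
\int_\O\vf|u|^q=\int_\O\vf\,b\,e_\eps(u)+\eps^2\int_\O bJ\,u\,\n u\cdot\n\vf
\qquad\text{for }\vf\in C^\infty(\bar\O).
\end{equation}

\begin{lemma}\label{lem:closing}
Let $\kappa$ be $-P(\,\cdot\,;\mu)$ or $c_k$, with $\kappa(f_\eps)$ finite, and let $H>0$. If
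$\kappa(g_{s_0})<\kappa(f_\eps)+s_0\eps^{-N}H$, then for some $s\in(0,s_0)$ the functional $g_s$ has a
critical point $u$ with $h(u)\le H$.
\end{lemma}

\begin{proof}
Bounded Palais--Smale sequences of $g_s$ have convergent subsequences. Indeed, along a subsequence the
functions \eqref{eq:b} converge uniformly to some $b\ge1/2$. The sequence is then a bounded
Palais--Smale sequence for the potentials $(bJ,bV)$, and $H^1(\O)$ embeds compactly in $L^q(\O)$.

Suppose that $g_s$ has no critical point in the bounded closed symmetric set $B=\{h\le H\}$. Then
$\|\n g_s\|$ is bounded away from zero on a uniform neighborhood of $B$. An odd pseudo-gradient flow,
cut off in this neighborhood, gives an odd continuous map $\Psi$ and a number $\eta>0$ such that
$g_s\circ\Psi\le g_s$ everywhere and $g_s\circ\Psi\le g_s-\eta$ on $B$. If $0<r\eps^{-N}H\le\eta$, then,
considering $B$ and its complement separately,
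\[
g_s\circ\Psi\le g_{s+r}-r\eps^{-N}H\qquad\text{on }H^1(\O).
\]
By \eqref{eq:comp}, $\kappa(g_{s+r})\ge\kappa(g_s)+r\eps^{-N}H$.

If this happened for all $s\in(0,s_0)$, the finite nondecreasing function $s\mapsto\kappa(g_s)$ would have
derivative at least $\eps^{-N}H$ almost everywhere. This contradicts the assumption.
\end{proof}

We can now prove the results for arbitrary potentials. Define
\[
R(r)=\frac{\Pi(\mu_*r)}{4C_0\,\mu_*r},
\]
which has the properties listed in Theorem \ref{th1}, by Lemma \ref{lem:Pi}. Fix a smooth
$\zeta\colon\R\to[0,1]$ whose zero set is $(-\infty,0]$. For $t>0$ let $\rho=V^\sigma R(t/\G)$ and
\[
\Delta_{J,V,t}(u)=\int_\O\zeta(\G-t)|u|^q
+\sum_{l\ge1}2^{-l}\Big(\int_\O\vf_l\,(\rho-|u|^q)\Big)_+ .
\]

\begin{theorem}\label{th:A}
There is a continuous function $M$ on $\X\times(0,\infty)$ with the following property. Let $(J,V)\in\X$,
$t>0$ and $n\in\N$. For every sufficiently small $\eps$ there are $b\in C^\infty(\bar\O)$, with
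$\|b-1\|_{C^n}<1/n$, and a solution $u$ of \eqref{EQ} with potentials $(bJ,bV)$, such that
\[
\int_\O|u|^q\le M(J,V,t),\qquad\Delta_{J,V,t}(u)<\frac1n .
\]
\end{theorem}

\begin{proof}
In this proof $C$ and $C_1$ depend only on $\O$, $p$ and on positive upper and lower bounds for $J$, $V$
and $t$. Let $\mu=\mu_*t$. For $d\in\N$ and $\tau\in(0,1)$ we take $h(u)=h_0(u)+\tau\int e_\eps(u)$, where
\[
h_0(u)=\int_\O\zeta(\G-t)\,e_\eps(u)
+\sum_{l=1}^d2^{-l}\,\ell\Big(\Big(\int_\O\vf_l\,(\rho-e_\eps(u))\Big)_+\Big).
\]
This is of the form \eqref{eq:gs}, with $\Phi$ and the $\psi_l$ independent of $\eps$. Let $s_0\le1/2$ and
$\lambda=1+2s_0\tau$. Then $g_{s_0}=f^\lambda_\eps+s_0\eps^{-N}h_0$, where $f_\eps^\lambda$ is the
functional with potentials $(\lambda J,\lambda V)$. Put
\[
W_\lambda=(\lambda V)^\sigma\,\Pi\big(\mu/(\lambda^\sigma\G)\big).
\]
Since $\Pi$ is locally Lipschitz, $|W_\lambda-W_1|\le Cs_0\tau$. Moreover $\rho=\G W_1/(4C_0\mu)$, and both
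$\rho$ and $W_1$ vanish on $\{\G\ge t\}$.

Choose finitely many disjoint cubes $D_i\subset\O\cap\{\G<t\}$ which cover this set up to measure
$s_0\tau$. Take them so small that $\vf_1,\ldots,\vf_d$ oscillate by less than $\tau$ on each of them and
that $\G_{D_i}\ge\frac12\sup_{D_i}\G$. Then Lemma \ref{lem:m1} applies to $f^\lambda_{\eps,D_i}$ with
\[
c^i=\frac{\sup_{D_i}\G}{4C_0\mu}\,P(f^\lambda_{\eps,D_i};\mu),\qquad
Q(u)=\lambda\,\eps^{-N}\int e_\eps(u).
\]
By Proposition \ref{pr:weyl}, $\eps^Nc^i/\lambda\ge\int_{D_i}\rho-C\tau|D_i|$ for small $\eps$.

Let $u=\sum u_i$ with $u_i\in H^1_0(D_i)$. The first term of $h_0(u)$ vanishes, and for $1\le l\le d$
\begin{align*}
\int_\O\vf_l\,(\rho-e_\eps(u))
&\le\sum_i\Big(\inf_{D_i}\vf_l\Big)\int_{D_i}\big(\rho-e_\eps(u_i)\big)+C\tau
\\
&\le\eps^N\sum_i\big(c^i-Q(u_i)\big)_++C\tau .
\end{align*}
Since $\ell(r)\le|r|$ and $s_0\le1/2$, it follows that
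\[
g_{s_0}(u)\le\sum_i\Big[f^\lambda_{\eps,D_i}(u_i)+\frac12\big(c^i-Q(u_i)\big)_+\Big]
+Cs_0\tau\eps^{-N}.
\]
By \eqref{eq:comp}, \eqref{eq:add}, Lemma \ref{lem:m1} and Proposition \ref{pr:weyl},
\[
\liminf_{\eps\to0}\eps^NP(g_{s_0};\mu)\ge\sum_i\int_{D_i}W_\lambda-Cs_0\tau
\ge\lim_{\eps\to0}\eps^NP(f_\eps;\mu)-C_1s_0\tau .
\]
For all small $\eps$, Lemma \ref{lem:closing} with $H=2C_1\tau$ gives a critical point $u$ of some $g_s$
such that
\[
\int_\O e_\eps(u)\le2C_1,\qquad h_0(u)\le2C_1\tau .
\]
By \eqref{eq:test}, $\int|u|^q\le4C_1$, and for each smooth $\vf$ with $0\le\vf\le1$
\[
\Big|\int_\O\vf\,\big(|u|^q-e_\eps(u)\big)\Big|\le2C_1\|b-1\|_\infty+C\eps\|\n\vf\|_\infty .
\]
Now choose $d$ large, then $\tau$ small, then $s_0$ small, and finally $\eps$ small. This makes
$\Delta_{J,V,t}(u)$ and $\|b-1\|_{C^n}$ as small as we wish. The constant $4C_1$ is a locally bounded
function of $(J,V,t)$, so it is bounded above by a continuous function $M$.
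\end{proof}

\begin{theorem}\label{th:B}
Let $(J,V)\in\X$, $\eps=1$ and $n\in\N$. For every sufficiently large $k$ there are
$b\in C^\infty(\bar\O)$, with $\|b-1\|_{C^n}<1/n$, and a solution $u$ of \eqref{EQ} with potentials
$(bJ,bV)$, such that
\[
\Big|\frac1{2\sigma\bar c_k}\int_\O\vf_l|u|^q-\int_\O\vf_l\,\rho_\infty\Big|<\frac1n
\qquad\text{for }l=0,\ldots,n .
\]
\end{theorem}

\begin{proof}
Let $\psi=(\vf_0,\ldots,\vf_n)/\sqrt{n+1}$, so that $|\psi|\le1$, and put
\[
Y(u)=\frac1{2\sigma\bar c_k}\int_\O\psi\,e_1(u),\quad Y_\infty=\int_\O\psi\,\rho_\infty,\quad
h(u)=\bar c_k\,\ell\big(|Y(u)-Y_\infty|\big).
\]
This is of the form \eqref{eq:gs}, with $|\n\Phi|\le1/(2\sigma)$ for all $k$. Also $h\to\infty$ at infinity,
because $\vf_0\equiv1$. We claim that, for $s_0\le s_*/4$,
\begin{equation}\label{eq:claim}
\limsup_{k\to\infty}c_k(g_{s_0})/\bar c_k\le1 .
\end{equation}

Fix $\theta\in(0,1)$. Take finitely many disjoint cubes $D_i\subset\O$, weights $w_i$ proportional to
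$\int_{D_i}\rho_\infty$ with $\sum w_i=1$, and $k_i=\lceil w_ik\rceil$. By Poincar\'e's inequality,
$f_{1,D_i}\le E_{\hat J_i,D_i}$ with $\hat J_i=\sup_{D_i}J+C(\operatorname{diam}D_i)^2$. If the cubes are
small and nearly fill $\O$, all the ratios $\hat J_i^{-\alpha}|D_i|/(Zw_i)$ are close to $1$. So, by Lemma
\ref{lem:beta}, we can choose the cubes in such a way that
\[
c_{k_i}(f_{1,D_i})<c^i:=(1+\theta)\,w_i\,\bar c_k\qquad\text{for large }k .
\]
We can also arrange that $|\sum w_i\xi_i-Y_\infty|\le\theta$ whenever each $\xi_i$ lies in the closed convex
hull of $\psi(D_i)$.

Let $u=\sum u_i$ with $u_i\in H^1_0(D_i)$, and let $r_i=\int e_1(u_i)/(2\sigma c^i)$. Then
$Y(u)=(1+\theta)\sum w_ir_i\xi_i$ for some $\xi_i$ as above. Therefore
\[
|Y(u)-Y_\infty|\le2\sum_iw_i|r_i-1|+2\theta .
\]
The properties of $\ell$ give $h(u)\le4\sum c^i\ell(r_i-1)+2\theta\bar c_k$, and so
\[
g_{s_0}(u)\le\sum_i\big[f_{1,D_i}(u_i)+s_*c^i\ell(r_i-1)\big]+\theta\bar c_k .
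\]
Since $\sum k_i\ge k$, Lemma \ref{lem:m2}, \eqref{eq:comp} and \eqref{eq:add} yield
$c_k(g_{s_0})\le(1+2\theta)\bar c_k$. This proves \eqref{eq:claim}.

By \eqref{eq:claim} and Proposition \ref{pr:ck}, $c_k(g_{s_0})-c_k(f_1)=o(\bar c_k)$. Given $\tau>0$, for all
large $k$ Lemma \ref{lem:closing} with $H=\ell(\tau)\bar c_k$ gives a critical point $u$ of some $g_s$ with
$|Y(u)-Y_\infty|\le\tau$. In particular $\int e_1(u)$ and $\int|u|^q$ are $O(\bar c_k)$. So the last term in
\eqref{eq:test} is
\[
O(\|u\|_q\|\n u\|_2)=O\big(\bar c_k^{\,1/q+1/2}\big)=o(\bar c_k).
\]
The result follows by taking $\tau$ and $s_0$ small.
\end{proof}

\section{Proofs of Theorem \ref{th1}, Theorem \ref{th2} and Theorem \ref{th3}}

To pass from dense to generic sets of potentials we need the solutions to persist. The next lemma
plays the role of the conformal perturbation in \cite{IMN}.

\begin{lemma}\label{lem:nondeg}
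Let $u$ solve \eqref{EQ} with potentials $(J,V)\in\X$. Then $u$ is a nondegenerate solution, with the same
$\eps$, for potentials arbitrarily close to $(J,V)$ in $\X$.
\end{lemma}

\begin{proof}
The zero solution is nondegenerate, so let $u\not\equiv0$. By elliptic regularity $u\in C^2(\bar\O)$, and
$u$ is smooth where it does not vanish. Take $0\le\chi\in C_c^\infty(\O\cap\{u\ne0\})$, $\chi\not\equiv0$,
and set
\[
J_s=J+s\chi,\qquad V_s=V+s\,\eps^2\,\frac{\dv(\chi\n u)}{u}.
\]
For small $s$ these potentials belong to $\X$, and $u$ solves the corresponding problem. Up to the factor
$\eps^{2-N}$, the second differential of the energy at $u$ changes by $s$ times the quadratic form
\[
\mathcal B(v)=\int_\O\Big(\chi|\n v|^2+\frac{\dv(\chi\n u)}u\,v^2\Big)
=\int_\O\chi\,u^2\Big|\n\frac vu\Big|^2 .
\]
Let $v$ be in the kernel of $D^2f_\eps(u)$ and suppose $\mathcal B(v)=0$. Then $v=cu$ on a ball where
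$\chi>0$. Comparing the equations for $u$ and $v$ there gives $c(p-1)|u|^{p-1}u=0$, so $c=0$. By unique
continuation $v\equiv0$. Thus $\mathcal B$ is positive definite on the kernel of the self-adjoint Fredholm
operator $D^2f_\eps(u)$, and the perturbed operator is invertible for small $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The function $\Delta_{J,V,t}(u)$ is continuous in $u\in H^1(\O)$. It is also continuous in $(J,V,t)$,
uniformly for $u$ bounded in $L^q$. For rational $t>0$ and $n\in\N$, let $\mathcal U_{t,n}$ be the set of
$(J,V)\in\X$ for which \eqref{EQ} has, for some $\eps<1/n$, a nondegenerate solution with
\[
\int_\O|u|^q<M(J,V,t)+1,\qquad\Delta_{J,V,t}(u)<\frac1n .
\]
This set is open by the implicit function theorem. It is dense by Theorem \ref{th:A}, applied with a much
larger $n$, and Lemma \ref{lem:nondeg}.

Let $(J,V)$ belong to all the $\mathcal U_{t,n}$, and let $t>\min\G$ be any real number. Choose rationals
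$t_n\to t$, and let $\eps_n$, $u_n$ be given by $(J,V)\in\mathcal U_{t_n,n}$. Then $\int|u_n|^q$ is bounded
and $\Delta_{J,V,t}(u_n)\to0$. Along a subsequence $|u_n|^qdx$ converges weakly to a finite measure $\mm$,
and
\[
\int\zeta(\G-t)\,d\mm=0,\qquad\int\vf_l\,d\mm\ge\int_\O\vf_l\,V^\sigma R(t/\G)\quad\text{for all }l\ge1 .
\]
These are the two assertions of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We may assume $\eps=1$. Let $\mathcal U_n$ be the set of $(J,V)\in\X$ for which \eqref{EQ} has a
nondegenerate solution with $\int|u|^q>n$ and
\[
\Big|\frac{\int_\O\vf_l|u|^q}{\int_\O|u|^q}-\int_\O\vf_l\,\rho_\infty\Big|<\frac1n
\qquad\text{for }l=1,\ldots,n .
\]
The density $\rho_\infty$ depends continuously on $J$. So $\mathcal U_n$ is open by the implicit function
theorem, and dense by Theorem \ref{th:B} and Lemma \ref{lem:nondeg}. The $\vf_l$ span a dense subspace
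of $C(\bar\O)$, so the conclusion holds on $\bigcap_n\mathcal U_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Take $\Pi$ and $\mu_*$ from Lemma \ref{lem:Pi}. Let $P=P(f_\eps;\mu)$, $a_j=\mu j-P+1$ and
$a'_j=\mu j-P-1$. By the definition of $P$, some tower has $f_\eps<a_j$ on $|z_j|$ for all $j$, and no tower
has $f_\eps<a'_j$ on $|z_j|$ for all $j$. By Lemma \ref{lem:lower}, there are an integer $j_\eps$ and a
critical point $u_\eps$ with
\[
m(u_\eps)\le j_\eps\le m^*(u_\eps),\qquad|\mu j_\eps-f_\eps(u_\eps)-P|\le1 .
\]
Multiply by $\eps^N$ and apply Proposition \ref{pr:weyl}.
\end{proof}

\begin{remark}
The three theorems hold, with the same $R$, $\rho_\infty$ and $\Pi$, for Dirichlet boundary conditions.
Indeed all our test functions are supported in interior cubes, and \eqref{eq:cut} remains true on
$H^1_0(\O)$.
\end{remark}

\end{document}
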